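\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Exact Sobolev ranges for Hardy operators]{On the exact range of Sobolev norm comparisons for generalized Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the $L^p$ norms of $\cl^{s/2}f$ and $(-\Delta)^{\alpha s/4}f$ for test functions $f$, where $\cl=(-\Delta)^{\alpha/2}+a|x|^{-\alpha}$. For each of the two inequalities we give a necessary and sufficient condition. It covers all $0<s<2d/\alpha$, all $1\leq p\leq\infty$, power weights, and all coupling constants including the critical one. The known ranges turn out not to be optimal. In particular, the lower bound for $\cl^{s/2}f$ fails for only finitely many $p$. The proof rests on the computation of the zeros and poles of a Mellin multiplier.
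\end{abstract}

\maketitle

\section{Introduction \& result}

\subsection*{Introduction}
Let $d\in\N$ and $\alpha\in(0,2]$ with $\alpha<d$, and put $|D|=\sqrt{-\Delta}$. By the sharp Hardy inequality \cite{Herbst}, the form $\||D|^{\alpha/2}f\|_2^2+a\||x|^{-\alpha/2}f\|_2^2$ is non-negative on $C_c^\infty(\R^d)$ precisely when
$$
a\geq a_*:=-2^\alpha\,\Gamma\big(\tfrac{d+\alpha}{4}\big)^2\big/\,\Gamma\big(\tfrac{d-\alpha}{4}\big)^2 .
$$
Its closure defines the \emph{generalized Hardy operator} $\cl=|D|^\alpha+a|x|^{-\alpha}$. For $s>0$ and $\beta:=\alpha s/2$, we ask when the inequalities
\begin{align}
\label{eq:low}
\||D|^{\beta}f\|_p&\lesssim\|\cl^{s/2}f\|_p ,\\
\label{eq:up}
\|\cl^{s/2}f\|_p&\lesssim\||D|^{\beta}f\|_p
\end{align}
hold for all $f\in C_c^\infty(\R^d)$.

Let $|x|^{-\delta}$ be the formal ground state of $\cl$; the exponent $\delta$ is defined below. For $0<s<2$ and $1<p<\infty$, it is known that
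\begin{equation}
\label{eq:known}
\begin{split}
&\eqref{eq:low}\ \text{holds if}\quad \beta+\delta<d/p<d-\delta,\\
&\eqref{eq:up}\ \text{holds if}\quad \max\{\beta,\delta\}<d/p<d-\delta .
\end{split}
\end{equation}
This is due to Killip et al.\ \cite{KMVZZ} for $\alpha=2$. For $\alpha<2$ it was proved by Frank, Merz, and Siedentop \cite{FMS} if $p=2$, by Merz \cite{Merz} if $a\geq0$, and by Bui and D'Ancona \cite{BD} for all $a\geq a_*$. The case $s=2$, $a\geq a_*$ is also treated in \cite{Merz}. These proofs start from heat kernel bounds, as does the recent H\"ormander multiplier theorem \cite{Merz26}.

In two cases intertwining operators have been used instead. For $\alpha=2$, Miao, Su, and Zheng \cite{MSZ} enlarged the set of admissible indices by means of Bessel functions; in that case some of our sufficient conditions overlap with theirs. For $d=3$, $\alpha=1$, and $a>a_*$, Xiong, Yao, and Zhang \cite{XYZ} constructed a unitary operator intertwining $\cl$ and $|D|$. They proved that it is bounded on $L^p$ for $1<p<\infty$ with $\delta<3/p<3-\delta$ and derived Sobolev isomorphisms.

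Here we decide, for every $0<\beta<d$ and all $d,\alpha,a,p$, whether \eqref{eq:low} and \eqref{eq:up} hold. In particular, we show that neither range in \eqref{eq:known} is optimal in general.

\medskip
We use the following conventions.\\
(1) $A\lesssim B$ means $A\leq CB$, where $C$ may depend on the fixed parameters but not on the function being estimated. $A\sim B$ means $A\lesssim B\lesssim A$.\\
(2) $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The set of degrees of spherical harmonics is $\LL=\N_0$ if $d\geq2$ and $\LL=\{0,1\}$ if $d=1$.\\
(3) We always assume $a\geq a_*$, $a\neq0$, and $0<\beta=\alpha s/2<d$, and we abbreviate
$$
c=\frac{d-\alpha}{2},\qquad \kappa=\frac{d-\beta}{2},\qquad \zeta_0=\frac{d+\beta}{2}.
$$
(4) For $1\leq p\leq\infty$ and $\zeta\in\R$, the space $X^{p,\zeta}$ has the norm $\|u\|_{p,\zeta}=\||x|^{\zeta-d/p}u\|_{L^p(\R^d)}$. Thus $L^p=X^{p,d/p}$. The norm of a function outside the space is $+\infty$.\\
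(5) For $z\in\C$ we write $y=\im z$. The order $\ord_\sigma$ of a meromorphic function at $\sigma$ is positive at zeros and negative at poles.\\
(6) A test function need not lie in the $L^2$ domain of $\cl^{s/2}$. We shall see that it lies in that of $\cl^{s/4}$, and we define $\cl^{s/2}f$ as the distribution $\varphi\mapsto\langle\cl^{s/4}\varphi,\cl^{s/4}f\rangle$. It turns out to be a locally integrable function. It agrees with the spectral definition whenever that applies, and it equals $|D|^\alpha f+a|x|^{-\alpha}f$ if $s=2$.

\subsection*{Main result and strategy of the proof}
Let
\begin{equation}
\label{eq:Phi}
\Phi^\beta_\ell(z):=2^\beta\,\frac{\Gamma(\frac{\ell+z+\beta}{2})\,\Gamma(\frac{d+\ell-z}{2})}{\Gamma(\frac{\ell+z}{2})\,\Gamma(\frac{d+\ell-z-\beta}{2})},\qquad \Phi_\ell:=\Phi^\alpha_\ell .
\end{equation}
Denote by $\delta_{\ell,0}>\delta_{\ell,1}>\dots$ the solutions of $\Phi_\ell(z)+a=0$ in $(-\infty,c]$; see Lemma \ref{zeros}. If $\alpha=2$ there is only one, and then \emph{the index $j$ in $\delta_{\ell,j}$ and in $-\ell-2j$ takes only the value $0$}. We put $\delta_\ell:=\delta_{\ell,0}$ and $\delta:=\delta_0$. This $\delta$ is the parameter of \cite{FMS,Merz}, and its sign is opposite to that of $a$.

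\begin{theorem}[Exact range on $L^p(\R^d)$]
\label{main}
Let $0<\alpha\leq2$, $\alpha<d$, $a\geq a_*$, $a\neq0$, $0<\beta=\alpha s/2<d$, and $1<p<\infty$.
\begin{enumerate}
\item Inequality \eqref{eq:low} holds if $\beta+\delta<d/p<d-\delta$, and it fails for at most finitely many other $p$. If $s\leq2$ or $d/p>\beta$, then it fails if and only if
\begin{equation}
\label{eq:exc}
\frac dp\in\{\beta+\delta_\ell-k\alpha,\ d-\delta_\ell+k\alpha\}\setminus\{\beta-\ell\}
\end{equation}
for some $\ell\in\LL$ and $k\in\N_0$, where $k<s/2$ is required if $s\in2\N$.
\item Inequality \eqref{eq:up} holds if
\begin{equation}
\label{eq:uprange}
\begin{cases}
\max\{\beta,\delta\}<d/p<d-\delta+\beta,& s\notin2\N,\\
\beta<d/p,& s\in2\N .
\end{cases}
\end{equation}
This condition is also necessary, unless $\delta\in\alpha\N\cap(0,\beta)$ or $\beta\in d-\delta+\alpha\N_0$. In particular, it is necessary if $s\leq2$ or $a>0$.
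\end{enumerate}
\end{theorem}

Thus, for $a>0$ and any $s<2d/\alpha$, the two norms are equivalent exactly for $\beta<d/p<d$. For $a<0$ the set of good exponents may be disconnected. For instance, let $d=3$, $\alpha=s=1$, and $a=a_*=-2/\pi$. Then $\delta=1$, and $\delta_\ell<0$ for $\ell\geq1$ because $\Phi_1(0)=4/\pi>-a$. While \eqref{eq:known} gives equivalence for $3/2<p<2$, Theorem \ref{main} shows that it holds precisely for
$$
p\in(6/5,3)\setminus\{3/2,\,2\}.
$$

The cases left open in Theorem \ref{main}, as well as weights and $p\in\{1,\infty\}$, are settled by a counting rule. For $\sigma\in\R$ and with $j,k\in\N_0$, let
\begin{align}
\label{eq:n}
n_\ell(\sigma)&:=\#\{(j,k):\sigma=\delta_{\ell,j}-k\alpha\}-\#\{(j,k):\sigma=-\ell-2j-k\alpha\},\\
\label{eq:mu}
\mu_\ell(\sigma)&:=n_\ell(\sigma-\beta)-n_\ell(\sigma)+n_\ell(d-\sigma)-n_\ell(d+\beta-\sigma).
\end{align}

\begin{theorem}[Complete criterion]
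\label{criterion}
Let $d,\alpha,a,s$ be as in Theorem \ref{main}. Let $1\leq p\leq\infty$ and $0<\zeta\leq d$, or let $(p,\zeta)=(\infty,0)$. Let $J$ be the closed interval with endpoints $\zeta$ and $\zeta_0$.
\begin{enumerate}
\item $\||D|^\beta f\|_{p,\zeta}\lesssim\|\cl^{s/2}f\|_{p,\zeta}$ holds for all $f\in C_c^\infty(\R^d)$ if and only if $\mu_\ell(\zeta)\leq0$ for all $\ell\in\LL$.
\item $\|\cl^{s/2}f\|_{p,\zeta}\lesssim\||D|^\beta f\|_{p,\zeta}$ holds for all $f\in C_c^\infty(\R^d)$ if and only if $\mu_\ell\geq0$ on $J$ for all $\ell\in\LL$.
\end{enumerate}
\end{theorem}

For example, if $a>0$, then $\mu_0(d)=-1$ and $\mu_\ell(d)=0$ for $\ell\geq1$. So \eqref{eq:low} holds in $L^1$ for every $s<2d/\alpha$, whereas \eqref{eq:up} does not.

The condition $\beta+\delta<d/p<d-\delta$ is sharp for a different question, namely the boundedness of $|D|^\beta\cl^{-s/2}$; see Theorem \ref{riesz}. The two questions differ because $\cl^{-s/2}g$ is not a test function. Accordingly, the converse statement in \cite[Proposition 1.2]{Merz} must be read as a statement about the operator $|x|^{-\beta}\cl^{-s/2}$, which is what its proof considers. On $C_c^\infty(\R^d)$, Theorem \ref{main} and Hardy's inequality give $\||x|^{-\beta}f\|_p\lesssim\|\cl^{s/2}f\|_p$ for all but finitely many $p\in(1,d/\beta)$. For $\alpha=s=2$, discrete exceptional sets of this kind are known from the weighted Rellich inequalities of Metafune, Sobajima, and Spina \cite{MSS}.

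\medskip
The proof uses that $\cl^{s/2}|D|^{-\beta}$ commutes with rotations and dilations. It is therefore a Mellin multiplier $m_\ell(z)$ in each angular momentum channel. We find
\begin{equation}
\label{eq:m}
m_\ell(z)=\frac{w_\ell(z)}{w_\ell(z-\beta)},\qquad\text{where}\quad w_\ell(z+\alpha)=\Big(1+\frac{a}{\Phi_\ell(z)}\Big)w_\ell(z).
\end{equation}
The difference equation determines all zeros and poles and gives $\ord_\sigma m_\ell=\mu_\ell(\sigma)$. Moreover, $m_\ell(z)-1$ is a symbol of negative order jointly in $\ell$ and $y$. Hence, away from poles, $m_\ell$ and $1/m_\ell$ define operators that are bounded for all $1\leq p\leq\infty$. Poles obstruct \eqref{eq:up}, and zeros obstruct \eqref{eq:low}.

The factor $w_\ell$, its integral representation, and the resulting unitary intertwiner appear in \cite{XYZ} for $d=3$, $\alpha=1$, $a>a_*$, where $w_\ell$ is studied in a strip free of zeros and poles. We extend this construction to all $d$ and $\alpha$ and to $a=a_*$. What is new beyond that is the continuation out of this strip and the direct analysis of the quotient $m_\ell$, which needs no $L^p$ bound for the intertwiner. Similar difference equations define the Bernstein-gamma functions of \cite{PS}. The interlacing in Lemma \ref{zeros} is familiar from meromorphic L\'evy processes \cite{KKP}; see also \cite{Ao} for the zeros of $\Phi_\ell+a$. The use of Ces\`aro means for multipliers on the sphere follows \cite{BC}. Our method needs an exactly homogeneous potential and does not apply to the more general potentials in \cite[Section 6]{Merz}.

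\subsection*{Organization}
Section \ref{s:symbol} collects properties of $\Phi_\ell$. In Section \ref{s:powers} we construct $w_\ell$ and compute the powers of $\cl$. Section \ref{s:mult} contains the multiplier theorem, and Section \ref{s:proof} the proofs of Theorems \ref{criterion} and \ref{main}. Section \ref{s:riesz} treats the operators $|D|^\beta\cl^{-s/2}$.

\section{Mellin symbol associated to $\cl$}
\label{s:symbol}

Fix an orthonormal basis $\{Y\}$ of $L^2(\mathbb S^{d-1})$ consisting of spherical harmonics. The degree of $Y$ is always called $\ell$. Let
$$
\cm_Yu(z):=\int_{\R^d}|x|^{z-d}\,\overline{Y(x/|x|)}\,u(x)\,\td x .
$$
On the line $\re z=\zeta$, this is the Fourier transform in $t$ of the $Y$-component of $\me{\zeta t}u(\me{t}\omega)$, and $\|u\|_{p,\zeta}$ is the $L^p(\R\times\mathbb S^{d-1})$ norm of the latter function. So $\cm_Yu$ is defined on this line for $u\in X^{1,\zeta}$ and for $u\in X^{2,\zeta}$, and these functions determine $u$. We write $\int_{(\zeta)}H$ for $\frac1{2\pi}\int_\R H(\zeta+iy)\,\td y$. Since $\kappa+\zeta_0=d$ and $\zeta_0=\kappa+\beta$, Parseval's identity gives
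\begin{equation}
\label{eq:parseval}
\int_{\R^d}\overline{\varphi}\,u\,\td x=\sum_Y\int_{(\kappa)}\overline{\cm_Y\varphi(z)}\,\cm_Yu(z+\beta),\qquad\varphi\in X^{2,\kappa},\ u\in X^{2,\zeta_0}.
\end{equation}
If $\cm_Yu$ extends holomorphically to a neighborhood of a closed vertical strip and decays rapidly there, then by Cauchy's theorem the inversion formula holds on every line in the strip. We call this \emph{shifting the line}. For $f\in C_c^\infty(\R^d)$, the function $\cm_Yf$ is holomorphic in $\re z>0$ and decays rapidly in vertical strips.

For Schwartz functions $f$ one has $|(|D|^\beta f)(x)|\lesssim(1+|x|)^{-d-\beta}$, with a constant controlled by Schwartz seminorms of $f$, and
\begin{equation}
\label{eq:free}
\cm_Y(|D|^\beta f)(z+\beta)=\Phi_\ell^\beta(z)\,\cm_Yf(z),\qquad0<\re z<d-\beta .
\end{equation}
This classical identity follows by applying twice the formula for the Fourier transform of $|x|^{-z}Y$ \cite[Chapter IV, \S4]{SW}; see also \cite{Yafaev}. By Stirling's formula,
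\begin{equation}
\label{eq:size}
\Phi^\beta_\ell(\kappa+iy)=2^\beta\left|\frac{\Gamma((\ell+\zeta_0+iy)/2)}{\Gamma((\ell+\kappa+iy)/2)}\right|^2\sim(1+\ell+|y|)^\beta .
\end{equation}

\begin{lemma}
\label{form}
A function $v\in L^2(\R^d)$ belongs to $H^{\beta/2}(\R^d)$ if and only if $v\in X^{2,\kappa}$ and $\sum_Y\int_{(\kappa)}\Phi_\ell^\beta|\cm_Yv|^2<\infty$. In that case the sum equals $\||D|^{\beta/2}v\|_2^2$.
\end{lemma}

\begin{proof}
For Schwartz functions the identity follows from \eqref{eq:parseval} and \eqref{eq:free}. By \eqref{eq:size} and density it extends to $H^{\beta/2}$. Conversely, let the sum be finite. The same two formulas and the Cauchy--Schwarz inequality give $|\langle v,|D|^\beta\varphi\rangle|\lesssim\||D|^{\beta/2}\varphi\|_2$ for all Schwartz functions $\varphi$. Taking $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$ shows $|D|^{\beta/2}v\in L^2$.
\end{proof}

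Put $R_\ell:=1+a/\Phi_\ell$, and note that $R_\ell(2c-z)=R_\ell(z)$. We say that the channel $\ell$ is \emph{critical} if $a=a_*$ and $\ell=0$. We shall use
\begin{equation}
\label{eq:Q}
\Phi_\ell(z)=2^\alpha Q(x_1)Q(x_2),\quad Q(x)=\frac{\Gamma(x+\frac\alpha2)}{\Gamma(x)},\quad x_{1,2}=\frac{\ell+c\pm(z-c)}{2}.
\end{equation}

\begin{lemma}
\label{zeros}
All zeros and poles of $R_\ell$ are real. In $(-\infty,c]$, the poles are the points $-\ell-2j$ and the zeros are the points $\delta_{\ell,j}$. They are simple, except that in the critical channel $\delta=c$ is a double zero. In all other channels $\delta_\ell<c$. The sequence $\delta_\ell$ is strictly decreasing. If $\alpha<2$, then $\delta_\ell>-\ell-\alpha>\delta_{\ell,1}$.
\end{lemma}

\begin{proof}
Let $\lambda=(z-c)^2$. If $\alpha=2$, then $\Phi_\ell=(c+\ell)^2-\lambda$ and the claims are clear. Let $\alpha<2$.

We first show that $\Phi_\ell(z)$ is strictly increasing in the real variable $\ell\geq0$ as long as $-\ell-\alpha<z\leq c$. Here $x_1>-\alpha/2$, $x_2>0$, and $x_1+x_2>0$. The function
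$$
q(x):=\frac{Q'(x)}{Q(x)}=\sum_{k\geq0}\Big(\frac1{x+k}-\frac1{x+k+\alpha/2}\Big)
$$
is positive for $x>0$. Regrouping the terms gives $q(x)\leq1/x$ for $x>-\alpha/2$, $x\neq0$. Now $\partial_\ell\Phi_\ell=\frac12\Phi_\ell\cdot(q(x_1)+q(x_2))$. If $x_1>0$, both factors are positive. If $x_1<0$, both are negative, since $1/x_1+1/x_2<0$. This proves the monotonicity. In particular, $\Phi_\ell(c)\geq\Phi_0(c)=-a_*\geq-a$, and $\Phi_\ell(c)=-a$ only in the critical channel.

The product formula for $\Gamma$ gives
$$
\Phi_\ell=\Phi_\ell(c)\prod_{j\geq0}\frac{1-\lambda/\lambda_j}{1-\lambda/\lambda_j'},\qquad\lambda_j=(c+\ell+2j)^2,\quad\lambda_j'=(c+\ell+2j+\alpha)^2 .
$$
For $\im\lambda>0$, the argument of the $j$-th factor is minus the angle under which $[\lambda_j,\lambda_j']$ is seen from $\lambda$. These intervals are disjoint, so the angles add up to a number in $(0,\pi)$, and $\im\Phi_\ell<0$. Hence $\Phi_\ell$ is real only for real $\lambda$, and there $\partial_\lambda\Phi_\ell<0$ away from the poles. It follows that $\Phi_\ell+a$ has exactly one root in $[0,\lambda_0')$ and one in each $(\lambda_{j-1}',\lambda_j')$, all simple in $\lambda$, and no others. The poles of $R_\ell$ are the zeros of $\Phi_\ell$. Finally, $\Phi_{\ell+1}(\delta_\ell)>\Phi_\ell(\delta_\ell)=-a$ implies $\delta_{\ell+1}<\delta_\ell$.
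\end{proof}

\begin{lemma}
\label{logR}
Let $K>0$, $|\re z-c|\leq K$, and let $\ell\geq0$ be real. If $\rho:=\ell+|y|$ is large enough, depending on $K$, then $|R_\ell(z)-1|\leq1/2$, and the principal branch of the logarithm satisfies
$$
|\partial_\ell^j\partial_z^k\log R_\ell(z)|\lesssim_{j,k,K}\rho^{-\alpha-j-k},\qquad j,k\in\N_0 .
$$
\end{lemma}

\begin{proof}
Let the two variables range over complex discs of radius $\rho/8$ around $\ell$ and $z$. For large $\rho$, the numbers $2x_{1,2}$ in \eqref{eq:Q} stay within $0.3\rho$ of $\ell\pm iy$. Hence $|x_{1,2}|\sim\rho$ and $|\arg x_{1,2}|\leq3\pi/4$. Stirling's formula gives $|\Phi_\ell|\sim\rho^\alpha$ on this polydisc, and the claim follows from Cauchy's estimates.
\end{proof}

\section{Powers of $\cl$}
\label{s:powers}

We begin by solving the difference equation in \eqref{eq:m}. Let $\theta:=\min\{\alpha,1\}$.

\begin{proposition}
\label{factor}
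There are meromorphic functions $w_\ell$ on $\C$, $\ell\in\LL$, with the following properties.
\begin{enumerate}
\item $w_\ell(z+\alpha)=R_\ell(z)w_\ell(z)$, $\;w_\ell(z)w_\ell(d-z)=1$, and $w_\ell(\bar z)=\overline{w_\ell(z)}$. In particular, $|w_\ell|=1$ on $\re z=d/2$.
\item All zeros and poles are real, and $\ord_\sigma w_\ell=n_\ell(d-\sigma)-n_\ell(\sigma)$.
\item Let $\phi_\ell=w_\ell'/w_\ell$ and fix a vertical strip of finite width. For each $\ell$ one has $|\partial_z^k\phi_\ell|\lesssim_\ell|y|^{-\theta-k}$ in this strip for $k=0,1$ and large $|y|$. For large $\ell$, the function $\phi_\ell$ is holomorphic in the strip and extends smoothly to real $\ell$, with
$$
|\partial_\ell^j\partial_z^k\phi_\ell(z)|\lesssim_{j,k}(\ell+|y|)^{-\alpha-j-k}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the channel is not critical. Then $R_\ell>0$ on $\re z=c$. By Lemmas \ref{zeros} and \ref{logR} there is $r\in(0,\alpha)$ such that $h(u):=\log R_\ell(c+u)$ is holomorphic, bounded, and even in $|\re u|<r$, and real on $i\R$. For $|b|<r$ and $|\re v-b|<\alpha/2$ put
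\begin{equation}
\label{eq:psi}
\psi(v):=\frac{\pi}{2\alpha^2i}\int_{\re\xi=b}\frac{h(\xi)}{\cos^2(\pi(v-\xi)/\alpha)}\,\td\xi .
\end{equation}
By Cauchy's theorem this does not depend on $b$. So $\psi$ is holomorphic in $|\re v|<r+\alpha/2$. Taking $b=0$ shows that it is even, and real for real $v$.

Given $u$ with $|\re u|<r$, choose $b_-<\re u<b_+$ close to $\re u$. We integrate $\psi$ from $u-\alpha/2$ to $u$ using $b=b_-$, and from $u$ to $u+\alpha/2$ using $b=b_+$. Since $\tan t+\cot t=2/\sin2t$, the residue theorem gives
$$
\int_{u-\alpha/2}^{u+\alpha/2}\psi(v)\,\td v=\frac1{i\alpha}\Big(\int_{\re\xi=b_+}-\int_{\re\xi=b_-}\Big)\frac{h(\xi)\,\td\xi}{\sin(2\pi(\xi-u)/\alpha)}=h(u).
$$
Therefore $w_\ell(d/2+v):=\exp\int_0^v\psi$ satisfies (1) in a neighborhood of the strip $c\leq\re z\leq c+\alpha$, and it has no zeros or poles there. The difference equation continues it meromorphically to $\C$.

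In the critical channel we apply the same construction to the function $R_0(c+u)(u^2-1)/u^2$, which is positive on $i\R$ and tends to $1$. We then multiply the result by
$$
\gamma(v)=\frac{\Gamma(\frac12+\frac v\alpha)\,\Gamma(\frac12+\frac{1-v}\alpha)}{\Gamma(\frac12-\frac v\alpha)\,\Gamma(\frac12+\frac{1+v}\alpha)} .
$$
Since $\gamma(u+\alpha/2)/\gamma(u-\alpha/2)=u^2/(u^2-1)$ and $\gamma(v)\gamma(-v)=1$, we obtain (1) again. Now $w_0$ has a simple pole at $c$, a simple zero at $c+\alpha$, and no other zeros or poles in $c\leq\re z\leq c+\alpha$.

To prove (2), let $\re z\leq c$ and choose $N\in\N$ with $c<\re z+N\alpha\leq c+\alpha$. Then
$$
w_\ell(z)=w_\ell(z+N\alpha)\prod_{k=0}^{N-1}R_\ell(z+k\alpha)^{-1}.
$$
By Lemma \ref{zeros}, the order is $0$ for $z\notin\R$ and $-n_\ell(z)$ for $z\in\R$. In the critical channel, the zero of $w_0$ at $c+\alpha$ makes the double zero of $R_0$ at $c$ count once, as it does in \eqref{eq:n}. Since $n_\ell=0$ on $(c,\infty)$, the identity $w_\ell(z)w_\ell(d-z)=1$ gives (2) everywhere.

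We turn to (3). Derivatives in \eqref{eq:psi} can be moved onto $h$, and the kernel decays exponentially. So Lemma \ref{logR} and the choices $b=\pm r/2$ give the first estimate in $|\re z-d/2|\leq\alpha/2$. In the critical channel we also use that $\gamma'/\gamma=O(|y|^{-1})$ and $(\gamma'/\gamma)'=O(|y|^{-2})$, by Stirling's formula. The relation $\phi_\ell(z+\alpha)=\phi_\ell(z)+(\log R_\ell)'(z)$ carries the estimate to any strip.

For large $\ell$, Lemma \ref{logR} shows that $h$ is holomorphic in any prescribed strip. So we may take $b=\re v$ in \eqref{eq:psi} and get
$$
\phi_\ell(d/2+v)=\frac{\pi}{2\alpha^2}\int_\R\frac{\log R_\ell(c+v+i\eta)}{\cosh^2(\pi\eta/\alpha)}\,\td\eta .
$$
The right side makes sense for real $\ell$. The second estimate follows from Lemma \ref{logR} and $\ell+|y|\leq(\ell+|y+\eta|)(1+|\eta|)$.
\end{proof}

Let us record some consequences. If $n_\ell(\sigma)>0$ then $\sigma\leq\delta_\ell$, and if $n_\ell(\sigma)<0$ then $\sigma\leq0$. Hence
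\begin{equation}
\label{eq:holo}
\begin{split}
&w_\ell\ \text{is holomorphic for}\ \delta_\ell<\re z<d,\\
&1/w_\ell\ \text{is holomorphic for}\ 0<\re z<d-\delta_\ell .
\end{split}
\end{equation}
By (1) and (3), $|w_\ell|\sim1$ for large $|y|$ in every vertical strip.

Define $m_\ell$ by \eqref{eq:m}. Its zeros and poles are real, $\ord_\sigma m_\ell=\mu_\ell(\sigma)$, and by \eqref{eq:holo} it has no pole at $\zeta_0$. Let $e_\ell$ stand for $m_\ell-1$ or for $1/m_\ell-1$. Since $m_\ell(z)=\exp\int_{z-\beta}^z\phi_\ell$, part (3) gives
\begin{equation}
\label{eq:e1}
|\partial_z^ke_\ell(z)|\lesssim_\ell(1+|y|)^{-\theta-k},\qquad k=0,1,
\end{equation}
in every closed vertical strip without poles of $e_\ell$. In any given strip and for large $\ell$, the function $m_\ell$ has no zeros or poles, and
\begin{equation}
\label{eq:e2}
|\partial_\ell^j\partial_z^ke_\ell(z)|\lesssim_{j,k}(\ell+|y|)^{-\alpha-j-k}.
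\end{equation}
In particular, \emph{a bounded interval contains only finitely many zeros and poles of the whole family $(m_\ell)$}. Finally, for $\re z=\kappa$ we have $d-\bar z=z+\beta$, and therefore
\begin{equation}
\label{eq:modulus}
|w_\ell(z)|^{-2}=\frac{w_\ell(d-\bar z)}{w_\ell(z)}=m_\ell(z+\beta)\lesssim1\qquad\text{uniformly in $\ell$ and $y$}.
\end{equation}

\begin{proposition}
\label{powers}
Let $W$ be the unitary operator on $L^2(\R^d)$ given by $\cm_Y(Wu)=w_\ell\,\cm_Yu$ on $\re z=d/2$. Then $\cl=W|D|^\alpha W^*$. The space $C_c^\infty(\R^d)$ lies in the domain of $\cl^{s/4}$ and is a core if $\delta\leq\kappa$. For $\varphi,f\in C_c^\infty(\R^d)$,
\begin{equation}
\label{eq:formula}
\langle\cl^{s/4}\varphi,\cl^{s/4}f\rangle=\sum_Y\int_{(\kappa)}m_\ell(z+\beta)\,\Phi^\beta_\ell(z)\,\overline{\cm_Y\varphi(z)}\,\cm_Yf(z).
\end{equation}
\end{proposition}

\begin{proof}
We first prove the last two sentences with $\tilde\cl:=W|D|^\alpha W^*$ in place of $\cl$. The domain of $\tilde\cl^{s/4}=W|D|^{\beta/2}W^*$ is $WH^{\beta/2}$.

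\emph{Step 1.} Let $f\in C_c^\infty(\R^d)$. By \eqref{eq:holo}, $\cm_Yf/w_\ell$ is holomorphic near $\kappa\leq\re z\leq d/2$, and it decays rapidly. Shifting the line and using \eqref{eq:modulus}, we see that $W^*f\in X^{2,\kappa}$ and that $\cm_Y(W^*f)=\cm_Yf/w_\ell$ on $\re z=\kappa$. Lemma \ref{form} and \eqref{eq:modulus} now give $W^*f\in H^{\beta/2}$ and, after polarization, \eqref{eq:formula}. They also give $\|\tilde\cl^{s/4}f\|_2\lesssim\||D|^{\beta/2}f\|_2$.

\emph{Step 2.} Let $\delta\leq\kappa$. By Step 1, the closure of $C_c^\infty(\R^d)$ in the graph norm of $\tilde\cl^{s/4}$ contains $H^{\beta/2}$. So it suffices to show $Wv\in H^{\beta/2}$ for $v$ in a dense subspace of $H^{\beta/2}$.

Since $\beta<d$, the space $C_c^\infty(\R^d\setminus\{0\})$ is dense in $H^{\beta/2}$. The projections onto the $Y$-components commute with $|D|$, so the functions $v=g(|x|)Y$ with $g\in C_c^\infty(0,\infty)$ span a dense subspace. If $\delta_\ell<\kappa$, then $w_\ell\cm_Yv$ is holomorphic near $\kappa\leq\re z\leq d/2$ and decays rapidly. Shifting the line and applying Lemma \ref{form} gives $Wv\in H^{\beta/2}$.

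There remains the case $\ell=0$, $\delta=\kappa$, in which $w_0$ has a simple pole at $\kappa$. The same argument then applies if $\cm_Yv(\kappa)=0$. Take $\chi\in C_c^\infty(-\infty,0)$ with $\int\chi=1$, and let
$$
v_n=n^{-1}|x|^{-\kappa}\chi(n^{-1}\log|x|)\,Y .
$$
Then $\cm_Yv_n(\kappa+iy)=\int\chi(t)\me{inyt}\,\td t$. Thus $\cm_Yv_n(\kappa)=1$, while $\|v_n\|_2^2+\||D|^{\beta/2}v_n\|_2^2=O(1/n)$. So the functions $v-\cm_Yv(\kappa)v_n$ satisfy the extra condition and converge to $v$.

\emph{Step 3.} Take $s=2$, so that $\kappa=c\geq\delta$ and $m_\ell(z+\alpha)\Phi_\ell(z)=\Phi_\ell(z)+a$. By Step 1, the forms of $\tilde\cl$ and $\cl$ agree on $C_c^\infty(\R^d)$. This space is a form core for $\tilde\cl$ by Step 2 and for $\cl$ by definition. Hence $\tilde\cl=\cl$.
\end{proof}

\section{A multiplier theorem for $m_\ell^{\pm1}$}
\label{s:mult}

\begin{theorem}
\label{multiplier}
Let $b_\ell=m_\ell$ for all $\ell$, or $b_\ell=1/m_\ell$ for all $\ell$. Let $I$ be an open interval containing no pole of any $b_\ell$. Then there is an operator $B$, bounded on $X^{p,\zeta}$ for all $1\leq p\leq\infty$ and $\zeta\in I$ and acting consistently on these spaces, such that
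$$
\cm_Y(Bu)=b_\ell\,\cm_Yu\quad\text{on}\ \re z=\zeta,\qquad u\in X^{1,\zeta}\cup X^{2,\zeta}.
$$
\end{theorem}

\begin{proof}
We start with a scalar fact. Let $\Lambda\geq1$ and $\vartheta>0$. Let $e$ be holomorphic for $\re z\in I$, with
$$
|\partial_z^ke(z)|\leq A(\Lambda+|y|)^{-\vartheta-k},\qquad k=0,1,
$$
where $A$ is locally uniform in $\re z$. Then there is a function $K$ on $(0,\infty)$ such that, for all $\re z=\zeta\in I$,
\begin{equation}
\label{eq:kernel}
e(z)=\int_0^\infty r^{z}K(r)\frac{\td r}{r},\qquad\int_0^\infty r^\zeta|K(r)|\frac{\td r}{r}\lesssim_\vartheta A\Lambda^{-\vartheta}.
\end{equation}
Indeed, cut $e(\zeta+i\,\cdot)$ smoothly into pieces $g_i$ supported in $\Lambda+|y|\sim2^i\Lambda$, $i\geq0$. The Carlson--Beurling inequality $\|\hat g\|_1\lesssim\|g\|_2^{1/2}\|g'\|_2^{1/2}$ gives $\|\hat g_i\|_1\lesssim A(2^i\Lambda)^{-\vartheta}$, and summation gives \eqref{eq:kernel} for fixed $\zeta$. Integrating by parts, we get $2\pi i\,K(r)\log r=\int_{\re z=\zeta}e'(z)r^{-z}\,\td z$. By Cauchy's theorem, $K$ does not depend on $\zeta$.

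By Minkowski's inequality, the operator
$$
C[e]u(x):=\int_0^\infty K(r)\,u(x/r)\,\frac{\td r}{r}
$$
has norm $\lesssim A\Lambda^{-\vartheta}$ on $X^{p,\zeta}$. It multiplies each $\cm_Yu$ by $e$.

Let $P_\ell$ be the projection onto the spherical harmonics of degree $\ell$, acting in the angular variable, and let $e_\ell=b_\ell-1$. If $d=1$, then $B=1+C[e_0]P_0+C[e_1]P_1$ has the required properties by \eqref{eq:e1}.

Let $d\geq2$ and $n=d-1$. By Kogbetliantz's theorem \cite[Section 2.4]{DX}, the Ces\`aro means
$$
S_k=\binom{k+n}{n}^{-1}\sum_{\ell=0}^k\binom{k-\ell+n}{n}P_\ell
$$
preserve positivity on $\mathbb S^{d-1}$. They are symmetric and fix the constants, so they are contractions on $L^p(\mathbb S^{d-1})$ and on $X^{p,\zeta}$ for all $1\leq p\leq\infty$. Write $\nabla e_k:=e_k-e_{k+1}$ and set
$$
B:=1+\sum_{k\geq0}\binom{k+n}{n}\,C[\nabla^{n+1}e_k]\,S_k .
$$
Each term is bounded by \eqref{eq:e1}. For large $k$, the difference $\nabla^{n+1}e_k$ is, up to sign, an average of $\partial_\ell^{n+1}e_\ell$ over $\ell\in[k,k+n+1]$. By \eqref{eq:e2}, we may apply \eqref{eq:kernel} with $\Lambda=k$ and $\vartheta=\alpha+n+1$. So the $k$-th term has norm $O(k^{-1-\alpha})$, and the series converges in operator norm. Finally, summing $n+1$ times gives
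$$
\sum_{k\geq\ell}\binom{k-\ell+n}{n}\nabla^{n+1}e_k=e_\ell ,
$$
which identifies the multiplier of $B$.
\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{main}}
\label{s:proof}

For $f\in C_c^\infty(\R^d)$ we write $F=|D|^\beta f$ and $G=\cl^{s/2}f$. The function $F$ belongs to $X^{\infty,0}$ and to every $X^{p,\sigma}$ with $0<\sigma<d+\beta$.

Let $I_0$ be the largest open interval around $\zeta_0$ that contains no pole of any $m_\ell$. Let $T$ be the operator of Theorem \ref{multiplier} for $m_\ell$ and $I_0$. By \eqref{eq:free} and \eqref{eq:parseval}, the right side of \eqref{eq:formula} equals $\int\overline\varphi\,TF\,\td x$. Hence
\begin{equation}
\label{eq:GTF}
G=TF .
\end{equation}
In particular, $G\in X^{1,\sigma}$ for $\sigma$ near $\zeta_0$. Since $\zeta_0<d$, the function $G$ is locally integrable.

In the next two lemmas, $p$, $\zeta$, and $J$ are as in Theorem \ref{criterion}.

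\begin{lemma}
\label{continuation}
If $\|G\|_{p,\zeta}<\infty$, then for every $\sigma\in J\setminus\{\zeta\}$ we have $G\in X^{1,\sigma}$. Moreover, $\cm_YG$ is holomorphic near the line $\re z=\sigma$ and equals $m_\ell\,\cm_YF$ there.
\end{lemma}

\begin{proof}
Suppose $\zeta<\sigma\leq\zeta_0$. The function $|x|^{\sigma-d}G$ is integrable on $|x|\leq1$ by H\"older's inequality, and on $|x|\geq1$ because $G\in X^{1,\zeta_0}$. If $\zeta_0\leq\sigma<\zeta$, exchange the two regions. So $\cm_YG$ is holomorphic in an open strip whose base contains $J\setminus\{\zeta\}$. The identity holds near $\zeta_0$ by \eqref{eq:GTF} and extends by analytic continuation.
\end{proof}

\begin{lemma}
\label{test}
For each $\ell\in\LL$ there are $f_\epsilon\in C_c^\infty(\R^d\setminus\{0\})$ such that $\|F_\epsilon\|_{p,\zeta}$ and $\|G_\epsilon\|_{p,\zeta}$ are finite and non-zero for small $\epsilon>0$, and
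$$
\|G_\epsilon\|_{p,\zeta}\sim\epsilon^{\mu_\ell(\zeta)}\|F_\epsilon\|_{p,\zeta}\qquad\text{as}\ \epsilon\to0 .
$$
\end{lemma}

\begin{proof}
Choose a polynomial $P\neq0$ such that $H_1(z):=P(z)\Phi_\ell^\beta(z-\beta)$ and $H_2:=m_\ell H_1$ are holomorphic in a strip containing $\{\re z\in J\}$ in its interior. Both are polynomially bounded there. Take $0\neq\chi\in C_c^\infty(\R)$, put $\tilde\chi(u)=\int\me{ut}\chi(t)\,\td t$, and let $Y$ have degree $\ell$. Define
$$
f_\epsilon(r\omega)=Y(\omega)\,P(\beta-r\partial_r)\big[r^{\beta-\zeta}\chi(\epsilon\log r)\big].
$$
Let $U_1=F_\epsilon$ and $U_2=G_\epsilon$. By \eqref{eq:free} and \eqref{eq:GTF}, these functions have only a $Y$-component, and on $\re z=\zeta_0$,
$$
\cm_YU_\iota(z)=H_\iota(z)\,\epsilon^{-1}\tilde\chi\big((z-\zeta)/\epsilon\big),\qquad\iota=1,2 .
$$
Shifting the line to $\re z=\zeta$ gives
$$
\me{\zeta t}U_\iota(\me{t}\omega)=\frac{Y(\omega)}{2\pi}\int_\R H_\iota(\zeta+i\epsilon\eta)\,\tilde\chi(i\eta)\,\me{-i\eta\epsilon t}\,\td\eta .
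$$
Let $N_\iota=\ord_\zeta H_\iota\geq0$. The function $H_\iota(z)/(z-\zeta)^{N_\iota}$ and all its derivatives are polynomially bounded on $\re z=\zeta$. So, as $\epsilon\to0$, the function $\epsilon^{-N_\iota}H_\iota(\zeta+i\epsilon\eta)\tilde\chi(i\eta)$ converges in the Schwartz space to a non-zero multiple of $\eta^{N_\iota}\tilde\chi(i\eta)$. Hence $\|U_\iota\|_{p,\zeta}\sim\epsilon^{N_\iota-1/p}$. It remains to note that $N_2-N_1=\mu_\ell(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(1) If $\mu_\ell(\zeta)>0$ for some $\ell$, the inequality fails by Lemma \ref{test}. Otherwise there is an open interval $I\ni\zeta$ containing no zero of any $m_\ell$. Let $B$ be the operator of Theorem \ref{multiplier} for $1/m_\ell$ and $I$.

We may assume $\|G\|_{p,\zeta}<\infty$. Pick $\sigma\in I\cap(J\setminus\{\zeta\})$, or $\sigma=\zeta_0$ if $\zeta=\zeta_0$. By Lemma \ref{continuation}, or by \eqref{eq:GTF} in the second case, we have $G\in X^{1,\sigma}$ and
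$$
\cm_Y(BG)=\cm_YG/m_\ell=\cm_YF\qquad\text{on}\ \re z=\sigma
$$
for all $Y$. Hence $F=BG$, and $\|F\|_{p,\zeta}\lesssim\|G\|_{p,\zeta}$.

(2) If $\mu_\ell\geq0$ on $J$ for all $\ell$, then $\zeta\in I_0$, and the inequality follows from \eqref{eq:GTF}. If $\mu_\ell(\zeta)<0$ for some $\ell$, it fails by Lemma \ref{test}.

Suppose finally that $m_\ell$ has a pole at $\sigma\in J\setminus\{\zeta\}$, and let $Y$ have degree $\ell$. Note that $0<\sigma<d$. We claim that $\cm_YF(\sigma)\neq0$ for some $f\in C_c^\infty(\R^d)$. Otherwise, by continuity, $\cm_Y(|D|^\beta f)(\sigma)=0$ for all Schwartz functions $f$. Then $|x|^{\sigma-d}\overline Y$ annihilates every function whose Fourier transform is in $C_c^\infty(\R^d\setminus\{0\})$, so it is a polynomial. This is impossible, as it is homogeneous of negative degree.

For such an $f$, the function $m_\ell\cm_YF$ has a pole at $\sigma$. By Lemma \ref{continuation}, $\|G\|_{p,\zeta}=\infty$, although $\|F\|_{p,\zeta}<\infty$.
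\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We evaluate $\mu_\ell$ and apply Theorem \ref{criterion} with $\zeta=d/p\in(0,d)$. By Lemma \ref{zeros}, for $\sigma>-\alpha$,
\begin{equation}
\label{eq:nsimple}
n_\ell(\sigma)=\mathbf 1[\sigma\in\delta_\ell-\alpha\N_0]-\mathbf 1[\sigma=-\ell].
\end{equation}
If $0<\sigma<d$ and $\mu_\ell(\sigma)>0$, then $n_\ell(\sigma-\beta)>0$ or $n_\ell(d-\sigma)>0$, because the other two terms in \eqref{eq:mu} are non-positive. Thus
\begin{equation}
\label{eq:nozero}
\mu_\ell(\sigma)\leq0\qquad\text{for}\ \sigma\in(0,d)\cap(\beta+\delta,d-\delta).
\end{equation}
As the family $(m_\ell)$ has only finitely many zeros in $(0,d)$, the first sentence of (1) follows.

Next, let
$$
\tau_\ell(\sigma):=\mathbf 1[\sigma\in\beta+\delta_\ell-\alpha\N_0]-\mathbf 1[\sigma\in\delta_\ell-\alpha\N_0].
$$
If $s\notin2\N$, the two sets are disjoint. If $s\in2\N$, then $\tau_\ell$ is the indicator function of $\{\beta+\delta_\ell-k\alpha:0\leq k<s/2\}$. By \eqref{eq:nsimple},
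\begin{equation}
\label{eq:mumid}
\mu_\ell(\sigma)=\tau_\ell(\sigma)+\tau_\ell(d+\beta-\sigma)\qquad\text{for}\ \beta<\sigma<d .
\end{equation}
The two terms never have opposite signs. Indeed, $\tau_\ell(\sigma)=1$ and $\tau_\ell(d+\beta-\sigma)=-1$ would give $d+\beta\leq\beta+2\delta_\ell$, contradicting $\delta_\ell\leq c$, and the other case is symmetric. So the zeros of $m_\ell$ in $(\beta,d)$ are exactly the points in \eqref{eq:exc}.

If $s\leq2$ and $0<\sigma\leq\beta$, then $\sigma-\beta>-\alpha$ and $d-\sigma>c$. Hence $\mu_\ell(\sigma)=\tau_\ell(\sigma)-\mathbf 1[\sigma=\beta-\ell]$. Since $d-\delta_\ell>\alpha\geq\beta$, this again gives \eqref{eq:exc}, and (1) is proved.

We turn to (2) and first let $\zeta>\beta$, so that $J\subset(\beta,d)$. If $s\in2\N$, then $\mu_\ell\geq0$ on $J$ by \eqref{eq:mumid}. If $s\notin2\N$, the poles of $m_\ell$ in $(\beta,d)$ are exactly the points of this interval of the form $\delta_\ell-k\alpha$ or $d+\beta-\delta_\ell+k\alpha$. Since $\delta_\ell\leq\delta<\zeta_0$, the interval $J$ avoids all of them if and only if $\delta<\zeta<d+\beta-\delta$.

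Now let $\zeta\leq\beta$, and assume $\delta\notin\alpha\N\cap(0,\beta)$ and $\beta\notin d-\delta+\alpha\N_0$. We must find a pole in $J$. The second assumption says $n_0(d-\beta)=0$, so
$$
\mu_0(\beta)=n_0(0)-n_0(\beta),\qquad n_0(\beta)\geq0 .
$$
If $\delta\notin\alpha\N$, then $n_0(0)=-1$ because $\delta\neq0$, and $\beta$ is a pole. If $\delta\in\alpha\N$, then $\delta\geq\beta$ and $n_0(0)=0$. For $s\in2\N$ we get $n_0(\beta)=1$, and $\beta$ is again a pole. For $s\notin2\N$ we get $\delta>\beta$, and $\delta\in J$ is a pole by \eqref{eq:mumid}.

Finally, each of the two excluded cases forces $\delta>0$ and $\beta>\alpha$, that is, $a<0$ and $s>2$.
\end{proof}

\section{Riesz transforms}
\label{s:riesz}

We conclude by showing which question is governed by the first range in \eqref{eq:known}, now without the restriction $s\leq2$.

Assume $\beta<d-2\delta$, that is, $\delta<\kappa$. By \eqref{eq:nozero}, no $m_\ell$ vanishes at $\zeta_0$. So \eqref{eq:e1}--\eqref{eq:modulus} give $m_\ell\sim1$ on $\re z=\zeta_0$, uniformly in $\ell$. By Proposition \ref{powers}, $\cl^{s/4}$ then extends from its core $C_c^\infty(\R^d)$ to an isomorphism $\dot H^{\beta/2}(\R^d)\to L^2(\R^d)$. Consequently, for $g\in C_c^\infty(\R^d)$, the potential $u=\cl^{-s/2}g$ is the unique element of $\dot H^{\beta/2}(\R^d)$ with
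\begin{equation}
\label{eq:weak}
\langle\cl^{s/4}\varphi,\cl^{s/4}u\rangle=\langle\varphi,g\rangle\qquad\text{for all}\ \varphi\in C_c^\infty(\R^d).
\end{equation}

\begin{theorem}
\label{riesz}
Let $0<\alpha<\min\{2,d\}$, $a\geq a_*$, $a\neq0$, $0<\beta<\min\{d,d-2\delta\}$, $1\leq p<\infty$, and $0<\zeta<d$. Then
$$
\||D|^\beta\cl^{-s/2}g\|_{p,\zeta}\lesssim\|g\|_{p,\zeta}\qquad\text{for all}\ g\in C_c^\infty(\R^d)
$$
if and only if $\beta+\delta<\zeta<d-\delta$.
\end{theorem}

\begin{proof}
By \eqref{eq:nozero}, Theorem \ref{multiplier} applies to $1/m_\ell$ on the interval $I=(0,d)\cap(\beta+\delta,d-\delta)$, which contains $\zeta_0$. Call the resulting operator $B$.

Formula \eqref{eq:formula} extends by continuity to $\dot H^{\beta/2}$. Testing \eqref{eq:weak} with products of $Y$ and radial functions gives
$$
m_\ell(z+\beta)\,\Phi_\ell^\beta(z)\,\cm_Yu(z)=\cm_Yg(z+\beta)\qquad\text{on}\ \re z=\kappa .
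$$
Dividing by $m_\ell$ and using Lemma \ref{form} and \eqref{eq:parseval}, we obtain $|D|^\beta u=Bg$. This proves the estimate for $\zeta\in I$.

Conversely, let $\zeta\notin I$, and let $\sigma\in\{\beta+\delta,d-\delta\}$ be the endpoint of $I$ lying between $\zeta_0$ and $\zeta$. By \eqref{eq:mu},
$$
\mu_0(\sigma)=n_0(\delta)-n_0(\beta+\delta)+n_0(d-\beta-\delta)-n_0(d-\delta).
$$
Since $\delta>-\alpha$, $\delta\neq0$, and $d-\beta-\delta>0$, formula \eqref{eq:nsimple} shows that the first term is $1$ and that the others contribute non-negatively. So $m_0(\sigma)=0$.

Take a radial function $0\leq g\in C_c^\infty(\R^d\setminus\{0\})$, $g\neq0$, and let $Y$ be constant. Then $\cm_Yg/m_0$, which equals $\cm_Y(Bg)$ near $\zeta_0$, has a pole at $\sigma$. Suppose that $Bg\in X^{p,\zeta}$. As in Lemma \ref{continuation}, $\cm_Y(Bg)$ is then holomorphic near $J\setminus\{\zeta\}$. By H\"older's inequality it is $O(|z-\zeta|^{-1+1/p})$ as $z\to\zeta$ in $J$. Since $p<\infty$, this excludes a pole anywhere in $J$, a contradiction.
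\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez, J. Wei, \emph{ODE-methods in non-local equations}, arXiv:1910.14512.

\bibitem{BC} A. Bonami, J.-L. Clerc, \emph{Sommes de Ces\`aro et multiplicateurs des d\'eveloppements en harmoniques sph\'eriques}, Trans. Amer. Math. Soc. 183 (1973).

\bibitem{BD} T. A. Bui, P. D'Ancona, \emph{Generalized Hardy operators}, Nonlinearity 36 (2023).

\bibitem{DX} F. Dai, Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{FMS} R. L. Frank, K. Merz, H. Siedentop, \emph{Equivalence of Sobolev norms involving generalized Hardy operators}, Int. Math. Res. Not. (2021); arXiv:1807.09027.

\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977).

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018).

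\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou, J. C. Pardo, \emph{Meromorphic L\'evy processes and their fluctuation identities}, Ann. Appl. Probab. 22 (2012).

\bibitem{Merz} K. Merz, \emph{On scales of Sobolev spaces associated to generalized Hardy operators}, Math. Z. 299 (2021); statement numbers refer to arXiv:1904.07614.

\bibitem{Merz26} K. Merz, \emph{A H\"ormander spectral multiplier theorem for fractional Hardy operators}, arXiv:2610.31532.

\bibitem{MSS} G. Metafune, M. Sobajima, C. Spina, \emph{Weighted Calder\'on--Zygmund and Rellich inequalities in $L^p$}, Math. Ann. 361 (2015).

\bibitem{MSZ} C. Miao, X. Su, J. Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{PS} P. Patie, M. Savov, \emph{Bernstein-gamma functions and exponential functionals of L\'evy processes}, Electron. J. Probab. 23 (2018).

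\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{XYZ} Y. Xiong, X. Yao, J. Zhang, \emph{Intertwining operators for relativistic Hardy operators and applications}, arXiv:2611.37070.

\bibitem{Yafaev} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999).

\end{thebibliography}

\end{document}
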